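\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\alf}[2]{\alpha_{#1\backslash #2}}
\newcommand{\off}[2]{m_{#1\rightarrow #2}}
\newcommand{\eps}{\epsilon}
\newcommand{\out}{\varnothing}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Bargaining in exchange networks\\ in time independent of the network size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-sided exchange networks on arbitrary graphs of bounded degree, with independent edge weights that have log-Lipschitz densities on $[0,1]$. We prove that the bargaining dynamics of Bayati, Borgs, Chayes, Kanoria and Montanari finds each agent's partner and earnings in a time that does not depend on the size of the network. Except with probability $O(T^{-c})$, from round $T$ onward a given agent identifies her partner in the maximum weight matching, and her estimated earnings are within $O(T^{-1/4})$ of her earnings in an exact Nash bargaining solution of the whole market. This holds for all initial conditions at once. The reason is that Nash bargaining solutions are themselves local: except with probability exponentially small in $R$, the set of earnings they give an agent can be computed from her neighborhood of radius $R$. The guarantee on partners extends to unequal bargaining powers, where the worst case convergence time is exponential.\\

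\noindent{\bf Keywords:} Nash bargaining, exchange network, assignment market, dynamics, locality, correlation decay.\\[3pt]
\noindent{\bf JEL classification:} C78
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a housing market or a labor market, each participant can deal with only a few others, and the terms of a deal depend on what the two parties could obtain elsewhere. Exchange networks, or assignment markets \cite{SS}, are the standard model of this situation. Balanced outcomes \cite{Rochford,CY,KT} predict both the partnerships and their terms, by requiring every pair of partners to follow the Nash bargaining solution given the earnings of everyone else.

This requirement ties the whole market together. An agent's alternatives depend on what her neighbors earn, which depends on their own alternatives, and so on. For the prediction to be credible in a large market, two things should be true.

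\emph{Convergence.} Agents who negotiate with their neighbors should learn their partners and prices in a time that does not grow with the market. Bayati, Borgs, Chayes, Kanoria and Montanari \cite{BBCKM} put this forward as a basic test of any model of negotiation. They illustrate it with the sale of a house, which should take about as long in a large town as in a small one.

\emph{Locality of the solution.} In $T$ rounds of negotiation, information travels a distance of order $T$. Such convergence is therefore possible only if the balanced earnings of an agent are insensitive to distant parts of the network.

Neither property holds for all edge weights. On a long path with nearly equal weights, the removal of one endpoint can change everyone's partner. We prove that both properties hold when the weights are noisy, on every bipartite graph of bounded degree.

We now give the definitions. A \emph{network} is a finite graph $G=(V,E)$ on $n$ agents, with weights $w_{ij}\in[0,1]$. The set of neighbors of $i$ is $\partial i$. An \emph{outcome} $(M,\gamma)$ consists of a matching $M$ and earnings $\gamma_i\ge0$, with $\gamma_i+\gamma_j=w_{ij}$ for $(i,j)\in M$ and $\gamma_i=0$ for unmatched $i$. It is \emph{stable} if $\gamma_i+\gamma_j\ge w_{ij}$ on every edge. A stable outcome is a \emph{Nash bargaining (NB) solution}, or balanced outcome, if
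\begin{equation}
\gamma_i-\max_{k\in\partial i\backslash j}(w_{ik}-\gamma_k)_+
=\gamma_j-\max_{l\in\partial j\backslash i}(w_{jl}-\gamma_l)_+
\qquad\text{for all }(i,j)\in M .
\label{eq:balance}
\end{equation}
Here $(x)_+=\max(x,0)$, and an empty maximum is $0$. When $G$ is bipartite we call the agents on its two sides \emph{buyers} and \emph{sellers}.

\subsection{Related work}

Shapley and Shubik \cite{SS} showed that a bipartite network has a stable outcome, and that the matching in any stable outcome has maximum weight. Kleinberg and Tardos \cite{KT} construct NB solutions in polynomial time, by fixing earnings along alternating paths and cycles in order of increasing slack.

Azar et al.\ \cite{Azar} proved that local rebalancing on a fixed matching converges. Rates for particular classes of networks were obtained by Draief and Vojnovi\'c \cite{DV}, and by Celis, Devanur and Peres \cite{CDP}, who related the process to random-turn games. Bayati et al.\ \cite{BBCKM} (see also \cite{KBBCM}) introduced a dynamics in which the matching emerges from the negotiation. They showed that it reaches an $\eps$-fixed point in $O(1/\eps^2)$ rounds, for any $n$. To obtain partners and prices from such a state, however, they need $\eps$ of order $g/n^2$, where $g$ is the gap between the best and second best solutions of the matching relaxation. This takes $O(n^4/g^2)$ rounds. For bipartite networks with randomly perturbed weights their bound is $O(n^4|E|^2)$. With unequal bargaining powers, they show that pairing can take exponentially many rounds (see also \cite{Kanoria}).

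Locality has been studied for maximum weight matchings with random weights. There are results on sparse random graphs and their limits \cite{GNS,KL}, on $\mathbb Z^d$ \cite{KR}, and on trees and graphs of maximum degree three \cite{LS}. For the random assignment problem, Salez and Shah \cite{SalezShah} showed that a bounded number of rounds of belief propagation matches almost all nodes correctly. These works concern the matching, and do not treat the balance condition \eqref{eq:balance} or the bargaining dynamics.

\subsection{Our contribution}

We prove a convergence bound for the dynamics of \cite{BBCKM} in which neither $n$ nor $g$ appears (Theorem \ref{thm:main}). It applies to each individual agent, and it measures the distance to her earnings in an exact NB solution, rather than the error in Eq.~\eqref{eq:balance}. The graph may have short cycles and exponential growth, and the weights need not be identically distributed. We deduce the bound from an exponential locality theorem for exact and approximate fixed points (Theorem \ref{thm:local}). We also show that noise removes the exponential delay in pairing caused by unequal bargaining powers (Theorem \ref{thm:UD}).

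The proof rests on the \emph{margin} of an agent, the amount by which her earnings exceed her best alternative in an extremal NB solution. A deterministic argument shows that an agent can be influenced only through walks along which the margin rises by a bounded total amount. A probabilistic argument shows that agents with nearly equal margins form only small clusters. Hence all such walks are short.

Several ingredients have precedents. Our decomposition of a solution into chains is a version of the one in \cite{KT}. The maximum principle that we localize is familiar from Richman games and tug-of-war \cite{LLPSU,PSSW}. Changing a few weights so as to end an alternating path is a finite energy argument of the kind used in percolation, and was applied to matchings by Krishnan and Ray \cite{KR}. The final sum over clusters follows the induction of Koteck\'y and Preiss \cite{KP}.

\subsection{Outline of the paper}

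Section \ref{sec:model} describes the model. Sections \ref{sec:results} and \ref{sec:UD} state the results, and Section \ref{sec:discussion} discusses their limits. Section \ref{sec:extremal} characterizes the extremal solutions. Section \ref{sec:fp} derives the theorems from a single probabilistic estimate, Proposition \ref{prop:screen}, which is proved in Sections \ref{sec:chains} and \ref{sec:layers}.

\section{Dynamical model}
\label{sec:model}

We use the \emph{natural dynamics} of \cite{BBCKM}. A state is a vector $\alpha\in[0,1]^{2|E|}$, where $\alf{i}{j}$ is agent $i$'s estimate of her best alternative to dealing with $j$. A state determines offers and estimated earnings,
\begin{equation}
\off{i}{j}=(w_{ij}-\alf{i}{j})_+-r_{ij}\,(w_{ij}-\alf{i}{j}-\alf{j}{i})_+\,,
\qquad
\gamma_i=\max_{k\in\partial i}\off{k}{i}\,.
\label{eq:offer}
\end{equation}
The split fractions are $r_{ij}=1/2$ unless we say otherwise. For a damping factor $\kappa\in(0,1)$, the update is
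\[
\alf{i}{j}^{t+1}=(1-\kappa)\,\alf{i}{j}^t+\kappa\max_{k\in\partial i\backslash j}\off{k}{i}^t\,.
\]
A state is an \emph{$\eps$-fixed point} if $|\alf{i}{j}-\max_{k\in\partial i\backslash j}\off{k}{i}|\le\eps$ for all directed edges $(i,j)$. We rely on the following facts. The rate in (a) comes from a theorem of Baillon and Bruck \cite{BB}.

\begin{proposition}[{\cite[Theorems 1(a), 2, 3 and Section 4]{BBCKM}}]
\label{prop:known}
\leavevmode
\begin{itemize}
\item[(a)] For any split fractions $r_{ij}=1-r_{ji}\in(0,1)$, the offers and the update are nonexpansive functions of $\alpha$ in the sup norm. Every trajectory converges to a fixed point, and $\alpha^t$ is an $\eps_t$-fixed point with $\eps_t=(\pi\kappa(1-\kappa)t)^{-1/2}$.
\item[(b)] Suppose that $r_{ij}=1/2$, and that $G$ is bipartite with a unique maximum weight matching $M^*$. Then the NB solutions are exactly the outcomes $(M^*,\gamma)$ in which $\gamma$ is the earnings vector of a fixed point.
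\end{itemize}
\end{proposition}

\begin{definition}
A \emph{$(\Delta,L)$-market} is a bipartite network of maximum degree at most $\Delta$ whose weights are independent, where $w_e$ has a positive density $f_e$ on $[0,1]$ satisfying
\[
|\log f_e(x)-\log f_e(y)|\le L|x-y|\qquad\text{for all }x,y\in[0,1].
\]
\end{definition}

We take $\Delta\ge2$ and $L\ge1$, and set $f_e=0$ outside $[0,1]$. Note that $e^{-L}\le f_e\le e^L$ on $[0,1]$. Uniform weights are one example. For another, let an adversary choose the graph and a base value in $[0,1]$ for each edge. Then add Gaussian, Laplace or logistic noise of any fixed positive scale, conditioned on the result lying in $[0,1]$.

In a market, the maximum weight matching $M^*$ is almost surely unique, but the NB solution need not be. We write
\[
I_v=\{\gamma_v:\ (M^*,\gamma)\text{ is an NB solution of }G\}.
\]
This set is a compact interval. Indeed, by Proposition \ref{prop:known} it is the image of a cube under the continuous map $\alpha^0\mapsto\lim_t\gamma^t_v$.

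\subsection{An example}
\label{sec:example}

An approximate fixed point can be far from every NB solution. Suppose that each agent has at least two edges of weight at least $1-\eps$. In the state $\alpha\equiv1/2$ the offers are $(w_{ij}-1/2)_+$, so this state is an $\eps$-fixed point. If the dynamics starts there, nonexpansivity gives $\gamma_v^t\ge1/2-(t+1)\eps$ for every $v$. This includes the agents who are unmatched in $M^*$, for whom $I_v=\{0\}$.

Now take uniform weights on a complete bipartite graph, and let $v$ be on the larger side. On $K_{2,3}$, the choice $\eps=1/(4t+4)$ gives
\[
\Pr\big[\dist(\gamma_v^t,I_v)\ge1/4\big]\ge\tfrac13\,(4t+4)^{-6}.
\]
So the probability of error cannot decay faster than a power of $t$. On $K_{m,2m}$ the hypothesis holds with $\eps=3(\log m)/m$ with probability tending to one. The error is then at least $1/4$ for $\Omega(m/\log m)$ rounds, with probability at least $1/2-o(1)$. So the convergence time must depend on the degree.

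\section{Main results: Convergence and locality}
\label{sec:results}

We first say what it means for a single agent to have found her partner.

\begin{definition}
A state \emph{pairs $v$ correctly} if one of the following holds.
\begin{itemize}
\item Agent $v$ is unmatched in $M^*$ and receives no positive offer.
\item Agent $v$ is matched to $j$ in $M^*$, her best offer is positive and comes only from $j$, and $\off{v}{j}+\off{j}{v}=w_{vj}$.
\end{itemize}
\end{definition}

\begin{theorem}
\label{thm:main}
There are constants $C,c>0$, depending only on $\Delta$, $L$ and $\kappa$, such that the following holds. Let $v$ be any agent in any $(\Delta,L)$-market, and let $T\ge1$. With probability at least $1-CT^{-c}$, for every initial state $\alpha^0$ and every $t\ge T$, the state $\alpha^t$ pairs $v$ correctly and
\[
\dist(\gamma_v^t,I_v)\le C\,t^{-1/4}.
\]
\end{theorem}

The initial state may be chosen after the weights are seen. By Section \ref{sec:example}, neither the polynomial form of the error probability nor the dependence on $\Delta$ can be removed.

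Bayati et al.\ \cite{BBCKM} ask how agents who know neither $n$ nor $g$ can tell when to stop negotiating. Theorem \ref{thm:main} shows that a fixed deadline works.

\begin{corollary}
Suppose that in round $T$ any two agents who receive their unique best positive offers from each other sign a contract on those terms. Then, with probability at least $1-(\Delta+1)CT^{-c}$, agent $v$ signs with her partner in $M^*$ (or with no one, if she has none) and earns an amount within $CT^{-1/4}$ of $I_v$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to $v$ and to each of her neighbors.
\end{proof}

Theorem \ref{thm:main} follows from a static statement. Say that a network $G'$ \emph{agrees with $G$ to radius $R$ at $v$} if every agent within distance $R$ of $v$ in $G$ has the same neighbors and edge weights in $G'$ as in $G$. Elsewhere $G'$ is arbitrary, and it may depend on the weights of $G$.

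\begin{theorem}
\label{thm:local}
There are constants $C,c>0$, depending only on $\Delta$ and $L$, such that the following holds. Let $v$ be any agent in a $(\Delta,L)$-market $G$, and let $R\ge1$ be an integer. With probability at least $1-Ce^{-cR}$, for every $G'$ that agrees with $G$ to radius $R$ at $v$ and every $\eps\in[0,e^{-CR}]$, each $\eps$-fixed point of $G'$ pairs $v$ correctly, and its earnings $\gamma'$ satisfy
\[
\dist(\gamma'_v,I_v)\le9\cdot2^R\eps .
\]
Here $M^*$ and $I_v$ are those of $G$.
\end{theorem}

The case $\eps=0$ describes the response to shocks. Agents may arrive or leave, and links may change, anywhere outside the ball. With the stated probability, none of this moves the earnings of $v$ at a fixed point out of $I_v$.

\begin{corollary}
\label{cor:ball}
Let $G_R$ be the subnetwork formed by $v$ and the edges with an endpoint within distance $R$ of $v$. With probability at least $1-2Ce^{-cR}$, the interval $I_v$ is the same in $G_R$ as in $G$.
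\end{corollary}
\begin{proof}
Both networks are $(\Delta,L)$-markets, and each agrees with the other to radius $R$ at $v$. Apply Theorem \ref{thm:local} with $\eps=0$ in both directions, and use Proposition \ref{prop:known}(b).
\end{proof}

In particular, with probability at least $1-1/n$, all agents can compute their exact intervals from their neighborhoods of radius $O(\log n)$.

\section{Unequal bargaining powers}
\label{sec:UD}

Now allow any split fractions $r_{ij}=1-r_{ji}\in[r,1-r]$ in Eq.~\eqref{eq:offer}, where $r\in(0,1/2]$ is fixed. For $r<1/2$, there are weighted even cycles on which the dynamics needs $2^{\Omega(n)}$ rounds to pair the agents \cite{BBCKM}. These examples do not survive noise.

\begin{theorem}
\label{thm:UD}
There are constants $C,c>0$, depending only on $\Delta$, $L$, $\kappa$ and $r$, such that the following holds. Let $v$ be any agent in any $(\Delta,L)$-market, and let $T\ge1$. With probability at least $1-CT^{-c}$, the state $\alpha^t$ pairs $v$ correctly for all split fractions in $[r,1-r]$, all initial states and all $t\ge T$.
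\end{theorem}

By a union bound, with probability at least $1-1/n$ the entire market is correctly paired after a number of rounds polynomial in $n$.

\section{Discussion}
\label{sec:discussion}

Our results show that, in a sparse and noisy two-sided market, an agent's balanced earnings are a feature of her neighborhood, and that she can find them by myopic negotiation. The guarantees are for each agent separately, and this cannot be avoided. A large market may contain many copies of $K_{2,3}$, and by Section \ref{sec:example} some of them will be slow.

There are several things that we do not prove. When $I_v$ has positive length, we do not bound how long $\gamma^t_v$ may keep moving inside it, nor do we claim that one NB solution is close to $\gamma^t$ at most agents simultaneously. This issue disappears on locally tree-like networks. A tree has a unique NB solution (see Section \ref{sec:extremal}), so if $G_R$ is a tree then $I_v$ is a single point with the probability given in Corollary \ref{cor:ball}. With unequal powers we control partners but not earnings.

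We also use the fact that the densities are positive on all of $[0,1]$. Perturbations supported on a short interval, as in \cite[Theorem 5]{BBCKM}, are not covered. Neither are non-bipartite graphs, where random weights can destroy all stable outcomes. Finally, our exponent $c$ is very small, and its true value is open.

\section{Extremal solutions}
\label{sec:extremal}

From now on $G$ is a $(\Delta,L)$-market. The letters $C$ and $c$ denote positive constants that depend only on $\Delta$ and $L$, unless stated otherwise, and may change from line to line. We discard the null event that two distinct sets of edges have the same total weight.

Consider a stable outcome $(M,\gamma)$, and call the edges of $M$ \emph{pairs}. Let $\out$ denote the option of not trading, with $\gamma_\out=0$ and $w_{u\out}=0$. For $k\in\partial u\cup\{\out\}$ define the \emph{slack}
\[
z_{uk}=z_{ku}=\gamma_u+\gamma_k-w_{uk}\ge0 .
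\]
The \emph{alternatives} of $u$ are $\out$ and the neighbors of $u$ other than her partner. Her \emph{margin} $\sigma_u$ is the least slack of an alternative, and a \emph{best alternative} is one that attains it. Set $\sigma_\out=0$. Unmatched agents have margin $0$, and no two of them are adjacent. Directly from the definition,
\begin{equation}
z_{uk}\ge\max(\sigma_u,\sigma_k)\qquad\text{if $k$ is an alternative of $u$.}
\label{eq:slack}
\end{equation}
In particular, the margin cannot increase when we move to a best alternative. Eq.~\eqref{eq:balance} says that partners have equal margins. In an NB solution we may therefore speak of the margin of a pair, which is at most half its weight.

Call an NB solution \emph{anchored} if one can choose a best alternative $a(s)$ for each matched seller $s$ with the following property. Starting from any matched seller, the sequence $s_1,a(s_1),s_2,a(s_2),\dots$, in which $s_{j+1}$ is the partner of $a(s_j)$, reaches $\out$ or an unmatched buyer. On a forest this sequence cannot cycle, so every NB solution is anchored.

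Part (b) of the next lemma lets us reveal the agents of small margin while learning very little about the others.

\begin{lemma}
\label{lem:anchor}
(a) There is exactly one anchored NB solution $\gamma^+$. It maximizes the earnings of every buyer among NB solutions.

(b) For $\theta\ge0$, let $F_\theta$ consist of the unmatched agents and the agents whose margin in $\gamma^+$ is less than $\theta$. Let $M$ be a matching, and let $F$ consist of the agents unmatched in $M$ together with some pairs of $M$. Then $M^*=M$ and $F_\theta=F$ if and only if both of the following hold.
\begin{itemize}
\item[(A)] The induced network $G[F]$ has an anchored NB solution $y$ whose pairs are the pairs of $M$ in $F$, all with margin less than $\theta$.
\item[(B)] The vector $y$ extends to an outcome $(M,\gamma)$ of $G$ in which every alternative of every agent outside $F$ has slack at least $\theta$.
\end{itemize}
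In that case $y$ is the restriction of $\gamma^+$ to $F$.
\end{lemma}

\begin{proof}
\emph{Step 1: under (A) and (B), the extension can be chosen to be an anchored NB solution.} Let $\cX$ be the compact set of extensions as in (B). They are all stable. Since edges leaving $F$ have slack at least $\theta$, a matched agent in $F$ has the same margin and best alternatives as in $G[F]$. Let $\cX'\subseteq\cX$ be the closed subset on which $\sigma_b\le\sigma_s$ for every pair, where $b$ is its buyer and $s$ its seller.

A point of $\cX$ that minimizes the buyers' total earnings has $\sigma_b=\theta$ for all buyers outside $F$, since otherwise $b$ could give a little to her partner. So $\cX'$ is nonempty. Let $\gamma$ maximize the buyers' total over $\cX'$.

To \emph{raise} a set $U$ of pairs outside $F$, move the same small amount from seller to buyer in each pair of $U$. Only slacks at sellers of $U$ can decrease. In a pair outside $U$, the buyer's margin does not increase and the seller's does not decrease. A pair with $\sigma_b<\sigma_s$ could therefore be raised without leaving $\cX'$. Hence $\gamma$ is balanced.

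Draw an arc $p\to q$ between pairs outside $F$ if the buyer of $q$ is a best alternative of the seller of $p$. Suppose that from every such pair we can reach one whose seller has a best alternative in $F\cup\{\out\}$. Then $\gamma$ is anchored: use shortest such routes outside $F$, and the choices of $y$ inside $F$.

Otherwise there is a nonempty strongly connected set $U$ such that all best alternatives of its sellers are buyers of $U$. By \eqref{eq:slack}, the margin has a constant value $\sigma$ on $U$. Each pair of $U$ has an incoming arc from $U$, so its buyer has an alternative in $U$ of slack $\sigma$. Raising $U$ keeps the margins of its sellers equal to $\sigma$, and those of its buyers at most $\sigma$. This contradicts the choice of $\gamma$.

\emph{Step 2: part (a).} For existence, apply Step 1 to any stable outcome, with $\theta=0$ and $F$ the set of unmatched agents. Now let $\gamma$ be anchored, and let $\gamma'$ be any NB solution, with slacks $z'$. Put
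\begin{equation}
d_b=\gamma'_b-\gamma_b\ \text{ for buyers},\qquad
d_s=\gamma_s-\gamma'_s\ \text{ for sellers},\qquad d_\out=0 .
\label{eq:d}
\end{equation}
Allowing $\out$ to take the role of either a buyer or a seller, we have
\begin{equation}
z'_{bs}=z_{bs}+d_b-d_s .
\label{eq:zd}
\end{equation}
Here $d$ is equal on partners and zero on unmatched agents. Take a pair $(b,s)$, let $a=a(s)$, and let $q$ be a best alternative of $b$ in $\gamma'$. Balance gives $z'_{bq}\le z'_{as}$ and $z_{bq}\ge z_{as}$. By \eqref{eq:zd}, $2d_s\le d_a+d_q$. A positive maximum of $d$ would thus propagate along the anchoring sequence to $\out$ or to an unmatched buyer, which is impossible. So $d\le0$. This proves maximality, and hence uniqueness.

\emph{Step 3: part (b).} If (A) and (B) hold, the solution from Step 1 must be $(M^*,\gamma^+)$, and so $M^*=M$ and $F_\theta=F$. Conversely, by \eqref{eq:slack}, the best alternatives of matched agents in $F_\theta$ lie in $F_\theta\cup\{\out\}$. So the restriction of $\gamma^+$ satisfies (A), and $\gamma^+$ itself gives (B).
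\end{proof}

Exchanging the two sides gives a solution $\gamma^-$ that is best for all sellers. The endpoints of $I_v$ are $\gamma_v^+$ and $\gamma_v^-$. In the rest of the paper, $\gamma$, $z$ and $\sigma$ refer to $\gamma^+$.

\section{Approximate fixed points: Proofs of Theorems \ref{thm:main}, \ref{thm:local} and \ref{thm:UD}}
\label{sec:fp}

The \emph{ascent} of a walk $u_0,u_1,\dots,u_k$ in $G$ is $\sum_i(\sigma_{u_{i+1}}-\sigma_{u_i})_+$. Put $g_R=(3\Delta)^{-R}$.

\begin{definition}
Agent $v$ is \emph{$R$-screened} if every walk from $v$ of ascent at most $3$ stays within distance $R$ of $v$, meets at most $R$ distinct pairs, and meets no pair of margin less than $g_R$.
\end{definition}

\begin{proposition}
\label{prop:screen}
Each agent is $R$-screened with probability at least $1-Ce^{-cR}$.
\end{proposition}

We prove this in Section \ref{sec:layers}. The lemmas of the present section are deterministic. The first is a variant of estimates in \cite{BBCKM}.

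\begin{lemma}
\label{lem:fp}
Let $\alpha$ be an $\eps$-fixed point of any network, with earnings $\gamma'$ and slacks $z'_{ik}=\gamma'_i+\gamma'_k-w_{ik}$. Put $S_{ij}=(w_{ij}-\alf{i}{j}-\alf{j}{i})_+$, and let $\mu_{i\backslash j}$ be the minimum of $z'_{ik}$ over $k\in(\partial i\backslash j)\cup\{\out\}$. Then:
\begin{itemize}
\item[(a)] $\off{i}{j}=(w_{ij}-x)_+$ for some $x$ with $|x-\gamma'_i|\le\eps$;
\item[(b)] $\big|\min_{k\in\partial i\cup\{\out\}}z'_{ik}\big|\le\eps$;
\item[(c)] $|\mu_{i\backslash j}-r_{ij}S_{ij}|\le3\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x=\alf{i}{j}+r_{ij}S_{ij}$. Checking the cases $S_{ij}>0$ and $S_{ij}=0$ in \eqref{eq:offer} gives $\off{i}{j}=(w_{ij}-x)_+$ and $\max(\alf{i}{j},\off{j}{i})=x$. The second identity and the $\eps$-fixed point condition give $|x-\gamma'_i|\le\eps$, which proves (a). The minimum in (b) equals $\gamma'_i-\max_{k\in\partial i}(w_{ik}-\gamma'_k)_+$, so (b) follows from (a). Finally, $\mu_{i\backslash j}=\gamma'_i-\max_{k\in\partial i\backslash j}(w_{ik}-\gamma'_k)_+$. The first term is within $\eps$ of $x$, and the second is within $2\eps$ of $\alf{i}{j}$.
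\end{proof}

In the next two lemmas, $v$ is $R$-screened and $G'$ agrees with $G$ to radius $R$ at $v$. The state $\alpha$ is an $\eps$-fixed point of $G'$ with split fractions in $[r,1-r]$ and earnings $\gamma'$, where
\begin{equation}
5(R+1)(2/r)^R\,\eps<g_R .
\label{eq:small}
\end{equation}
Define $d$ by \eqref{eq:d}, taking $\gamma'_u=0$ for agents absent from $G'$. Then $|d|\le1$. Also $d\ge0$ on unmatched buyers and $d\le0$ on unmatched sellers. Eq.~\eqref{eq:zd} and Lemma \ref{lem:fp} apply at every agent that can be reached from $v$ with ascent at most $3$.

\begin{lemma}
\label{lem:partner}
The state $\alpha$ pairs $v$ correctly.
\end{lemma}

\begin{proof}
A \emph{link} joins a matched agent to one of her alternatives. We claim that every link containing $v$ has $z'>3\eps$. Suppose not. Starting from an offending link, we grow a sequence $b_1,s_1,\dots,b_k,s_k$ in both directions. Each $(b_i,s_i)$ is a link, and the $(s_i,b_{i+1})$ are distinct pairs, which we call inner pairs. The ends $b_1$ and $s_k$ may be $\out$. We maintain three conditions:
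\[
k\le R+1,\qquad z'\le3\eps(2/r)^{k-1}\text{ on the links},\qquad z'\ge-\eps\text{ on the inner pairs}.
\]
Put $\tau=3\eps(2/r)^R$, so that $(R+1)(\tau+\eps)<g_R<1$ by \eqref{eq:small}. Summing \eqref{eq:zd} gives
\begin{equation}
\sum_{i=1}^kz_{b_is_i}
=\sum_{i=1}^kz'_{b_is_i}-\sum_{i=1}^{k-1}z'_{b_{i+1}s_i}+d_{s_k}-d_{b_1}
\le k\tau+(k-1)\eps+d_{s_k}-d_{b_1}.
\label{eq:telescope}
\end{equation}
The right side is at most $3$. Walk from $v$ to one end of the sequence and then to the other, omitting $\out$. Each link of the sequence is used at most once in each direction, so by \eqref{eq:slack} the ascent is at most $3$. Hence the sequence meets at most $R$ pairs, and all its links have $z\ge g_R$.

Suppose $s_k$ lies in a pair $(s_k,b)$ that is not inner. Then $k\le R$, and $z'_{bs_k}\ge-\eps$ by Lemma \ref{lem:fp}(b). We have $\mu_{s_k\backslash b}\le\tau'$ with $\tau'=3\eps(2/r)^{k-1}$. By Lemma \ref{lem:fp}(c),
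\[
\mu_{b\backslash s_k}\le\frac{1-r}{r}(\tau'+3\eps)+3\eps\le\frac{2\tau'}{r}.
\]
So we can append this pair and a link at $b$, keeping the three conditions. The same applies at the end $b_1$.

When the growth stops, there are two cases. If each end is $\out$ or an unmatched agent, then $d_{s_k}\le0\le d_{b_1}$. Otherwise an end lies in an inner pair. Then some segment $b_i,\dots,s_j$ has partners at its two ends, so that $d_{s_j}-d_{b_i}=-z'_{b_is_j}\le\eps$. Applying \eqref{eq:telescope} to the whole sequence or to this segment, we find links of total slack less than $g_R$. This contradiction proves the claim.

Suppose $v$ is matched to $j$. The claim says that $\mu_{v\backslash j}>3\eps$. So $\gamma'_v>0$, and by Lemma \ref{lem:fp}(a) every offer to $v$ from a neighbor other than $j$ is smaller than $\gamma'_v$. By Lemma \ref{lem:fp}(c) we have $S_{vj}>0$, so the two offers on $(v,j)$ add up to $w_{vj}$.

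Suppose $v$ is unmatched. Then all her edges are links, and Lemma \ref{lem:fp}(b) forces $\gamma'_v\le\eps$. Hence $\gamma'_k>w_{vk}+2\eps$ for every neighbor $k$, and $\off{k}{v}=0$ by Lemma \ref{lem:fp}(a).
\end{proof}

\begin{lemma}
\label{lem:earnings}
If $r=1/2$, then $d_v\le\beta$, where $\beta=9\cdot2^R\eps$.
\end{lemma}

\begin{proof}
Note that $2\beta<g_R$ by \eqref{eq:small}. Let $\psi(u)$ be the least ascent of a walk from $v$ to $u$ (infinite if there is none), and let $\psi(\out)=0$. Partners have the same value of $\psi$. By \eqref{eq:slack},
\begin{equation}
\psi(k)\le\psi(u)+z_{uk}-\sigma_u\qquad\text{if $k$ is an alternative of $u$.}
\label{eq:psi}
\end{equation}
Let $d^*=\max_u\,(d_u-\psi(u)/2)$, so that $d^*\ge d_v$. Suppose that $d^*>\beta$, and define
\[
D_u=d^*-d_u+\psi(u)/2\ \ge 0\qquad\text{for }u\in V\cup\{\out\}.
\]
If $D_u\le\beta$, then $d_u>\psi(u)/2$. Such a $u$ is neither $\out$ nor an unmatched seller, and it has $\psi(u)<2$.

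\emph{Buyers.} Let $b$ be a buyer with $D_b\le\beta-\eps$. By Lemma \ref{lem:fp}(b), some $k\in\partial b\cup\{\out\}$ has $z'_{bk}\le\eps$, that is, $d_k\ge d_b+z_{bk}-\eps$. Since $\psi(k)\le\psi(b)+z_{bk}$, we get
\[
0\le D_k\le D_b+\eps-z_{bk}/2 .
\]
So $k$ is a matched seller with $\psi(k)<2$, and $z_{bk}\le2\beta<g_R\le\sigma_k$. By \eqref{eq:slack}, $k$ is the partner of $b$. Thus $b$ is matched, and her partner has $D_k\le D_b+\eps$.

\emph{Sellers.} Let $s$ be a seller with $D_s\le\beta$, let $b$ be her partner, and let $a=a(s)$. By Lemma \ref{lem:fp}(c), some alternative $q$ of $b$ has $z'_{bq}\le z'_{as}+6\eps$. By Lemma \ref{lem:fp}(b), $d_b\ge d_s-\eps$. Since $z_{as}=\sigma_s$, Eq.~\eqref{eq:zd} yields
\[
2d_s\le d_a+d_q-(z_{bq}-\sigma_s)+7\eps .
\]
Here $z_{bq}\ge\sigma_s$. By \eqref{eq:psi}, $\psi(a)\le\psi(s)$ and $\psi(q)\le\psi(s)+z_{bq}-\sigma_s$. Therefore $D_a+D_q\le2D_s+7\eps$, and in particular $D_a\le2D_s+7\eps$.

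Some agent has $D=0$, so by the step for buyers there is a matched seller $s_1$ with $D_{s_1}\le\eps$. Follow the anchoring sequence from $s_1$. Applying the two steps in turn shows, for $j=1,\dots,R$, that
\[
D_{s_j}\le(9\cdot2^{j-1}-8)\eps,\qquad D_{a(s_j)}\le(9\cdot2^j-9)\eps\le\beta-\eps,
\]
and that $a(s_j)$ is a matched buyer. The sequence therefore meets $R+1$ distinct pairs. But it has ascent $0$, and $\psi(s_1)<2$. This contradicts screening.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Proposition \ref{prop:screen} and its mirror image, $v$ is $R$-screened for both $\gamma^+$ and $\gamma^-$ with probability at least $1-Ce^{-cR}$. For $C$ large, $\eps\le e^{-CR}$ implies \eqref{eq:small} with $r=1/2$. Lemma \ref{lem:partner} gives correct pairing. Lemma \ref{lem:earnings} and its mirror image show that $\gamma'_v$ lies at most $9\cdot2^R\eps$ beyond either endpoint of $I_v$.
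\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:UD}]
Choose $A=A(\Delta,r)\ge1$ so that $\eps\le e^{-AR}$ implies \eqref{eq:small} for all $R\ge1$. Let $R=\lfloor\log(1/\eps_T)/(2A)\rfloor$. We may assume $R\ge1$, since the claims are trivial for bounded $T$. Agent $v$ is $R$-screened for $\gamma^+$ and $\gamma^-$ with probability at least $1-CT^{-c}$, where now $C$ and $c$ may also depend on $\kappa$ and $r$. This event involves only the weights.

For $t\ge T$, Proposition \ref{prop:known}(a) shows that $\alpha^t$ is an $\eps_t$-fixed point, and $\eps_t\le e^{-2AR}$. Lemma \ref{lem:partner} with $G'=G$ gives correct pairing. For equal splits, Lemma \ref{lem:earnings} and its mirror image give $\dist(\gamma^t_v,I_v)\le9\cdot2^R\eps_t\le9\eps_t^{1/2}$.
\end{proof}

\section{Residual markets and tight chains}
\label{sec:chains}

This section studies random systems of inequalities of the form in condition (B) of Lemma \ref{lem:anchor}. We show that long paths of tight constraints have exponentially small total weight. Fix
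\[
\rho=e^{-L-2}/(8\Delta^3)\qquad\text{and}\qquad\theta\in[0,\,1/2-2\rho].
\]
No constant below depends on $\theta$.

A \emph{residual market} $\cH$ consists of a subgraph of $G$, a matching in this subgraph, and a number $y_k\ge0$ for each agent $k$ of the subgraph that is not covered by the matching. The edges of the matching are again called pairs. Their agents are \emph{free}, and the others are \emph{fixed}. Edges with a free endpoint carry independent weights with densities $f_e$, and the other edges are ignored. The \emph{threshold} of a free agent $u$ is
\[
h_u=\theta+\max\{(w_{uk}-y_k)_+:\ k\text{ is a fixed neighbor of }u\text{ in }\cH\}.
\]
A vector $x$ indexed by the free agents is \emph{feasible} if
\begin{align*}
x_b+x_s&=w_{bs}&&\text{on pairs,}\\
x_b+x_s&\ge w_{bs}+\theta&&\text{on the other edges between free agents,}\\
x_u&\ge h_u&&\text{for all free }u.
\end{align*}
Let $Z(\cH)$ be the probability that a feasible vector exists. We write $\cH-q$ for the result of deleting both agents of a pair $q$, and $\cH-e$ for the result of deleting an edge $e$ that is not a pair.

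\begin{lemma}
\label{lem:insert}
We have $Z(\cH-q)\le CZ(\cH)$ and $Z(\cH-e)\le CZ(\cH)$.
\end{lemma}
\begin{proof}
With probability at least $(\rho e^{-L})^{2\Delta}$, independently of $\cH-q$, we have $w_q\ge1-2\rho$ and all other edges meeting $q$ have weight at most $\rho$. On this event a feasible vector for $\cH-q$ extends to $\cH$: give each agent of $q$ the value $w_q/2\ge\theta+\rho$. For the second bound, let $q$ be a pair meeting $e$ and note that $Z(\cH-e)\le Z(\cH-q)$.
\end{proof}

A \emph{chain} is a self-avoiding path $Q=(s_1,b_1,\dots,s_\ell,b_\ell)$ in $\cH$, starting at a seller, in which each $(s_i,b_i)$ is a pair. Its length is $|Q|=\ell$, and we call its $2\ell-1$ edges its \emph{own} edges. A vector $x$ on the agents of $Q$ \emph{induces} the weights
\[
w_{s_ib_i}=x_{s_i}+x_{b_i},\qquad w_{b_is_{i+1}}=x_{b_i}+x_{s_{i+1}}-\theta,
\]
which make the constraints on the own edges tight.

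Let $\cQ$ be a family of disjoint chains, and $x$ a vector on their agents. Let $\phi_\cQ(x)$ be the product of the densities $f_e$ at the induced weights of all own edges. Say that $x$ \emph{extends} if, when the own edges are given their induced weights, $x$ is the restriction of a feasible vector. This event depends only on the other weights. Define
\[
W_\cH(\cQ)=\int\phi_\cQ(x)\,\Pr[x\text{ extends}]\,dx,\qquad W_\cH(\emptyset)=Z(\cH).
\]

Let $\cH_x$ be the residual market obtained by fixing the agents of $\cQ$ at the values $x$. The constraints on edges between $\cQ$ and the remaining free agents then become part of the thresholds. Let $\chi_\cQ(x)$ be the probability of the constraints of $\cH$ that involve only coordinates of $x$. These constraints and $\cH_x$ use disjoint sets of edges. Hence, for every family $\cQ'$ disjoint from $\cQ$, possibly empty,
\begin{equation}
W_\cH(\cQ\cup\cQ')=\int\phi_\cQ(x)\,\chi_\cQ(x)\,W_{\cH_x}(\cQ')\,dx .
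\label{eq:factor}
\end{equation}

We also need the weight of a chain whose last buyer sits at her threshold:
\[
W^\bullet_\cH(Q)=\E\int\phi_Q(x)\,\mathbf 1\{x\text{ extends}\}\;dx_{s_1}\,dx_{b_1}\cdots dx_{s_\ell},
\qquad\text{with }x_{b_\ell}=h_{b_\ell}.
\]

\begin{lemma}
\label{lem:disjoint}
For each pair $p$, the sum of $W^\bullet_\cH(Q)$ over all chains starting with $p$ is at most $Z(\cH)$.
\end{lemma}
\begin{proof}
Given the other weights, the map from the $2\ell-1$ variables of integration to the induced weights is triangular with determinant one. So $W^\bullet_\cH(Q)$ is the probability that some feasible $x$ is tight on all own edges of $Q$ and has $x_{b_\ell}=h_{b_\ell}$. Every feasible $x$ satisfies
\[
x_{b_1}\ge\Lambda_Q:=h_{b_\ell}+\sum_{i<\ell}\big(w_{b_is_{i+1}}+\theta-w_{s_{i+1}b_{i+1}}\big).
\]
On the event just described, $\Lambda_Q$ is therefore the least feasible value of $x_{b_1}$. Distinct chains starting with $p$ have distinct edge sets, and the thresholds do not depend on edges between free agents. So the numbers $\Lambda_Q$ are almost surely distinct, and the events are disjoint up to null sets.
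\end{proof}

\begin{lemma}
\label{lem:end}
Every chain satisfies $W_\cH(Q)\le C\,W^\bullet_\cH(Q)$.
\end{lemma}
\begin{proof}
Write $b=b_\ell$. Consider points whose coordinates are $x_{s_1},x_{b_1},\dots,x_{s_\ell}$ and the weights of the edges that are not own edges. Let $\nu$ be the measure whose density is the product of the densities of those weights and of the first $2\ell-2$ factors of $\phi_Q$. Let $\Omega$ be the set of points of positive density at which $x$ extends for some value $x_b\le1-x_{s_\ell}$. Let $\Omega^\bullet$ be the subset on which $h_b$ is such a value. On $\Omega$ all coordinates lie in $[0,1]$, and $h_b\le1-x_{s_\ell}$. Since
\[
W_\cH(Q)\le\nu(\Omega)\qquad\text{and}\qquad W^\bullet_\cH(Q)\ge e^{-L}\nu(\Omega^\bullet),
\]
it suffices to show that $\nu(\Omega)\le C\nu(\Omega^\bullet)$.

Let $K$ be the set of free neighbors of $b$ other than $s_\ell$. For a point of $\Omega$, let $J$ consist of $K$, the partners of the agents of $K\setminus Q$, and each agent $u$ with $x_u>1/2$ that is joined to $K$ by an own edge. Neither $b$ nor $s_\ell$ lies in $J$. Overwrite the following coordinates by arbitrary values in the stated intervals:
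\begin{itemize}
\item $x_u\in[1/2-\rho,\,1/2]$, for $u\in J\cap Q$;
\item $w_q\in[1-2\rho,\,1]$, for each pair $q$ outside $Q$ that meets $K$;
\item $w_e\in[0,\rho]$, for each edge $e$ meeting $J$ that is neither an own edge nor a pair.
\end{itemize}
We check that the new point lies in $\Omega^\bullet$. An own edge meeting $K$ now has both endpoint values at most $1/2$. On any other own edge, no endpoint value has increased. All values are at least $\theta$. So the induced weights remain in $[0,1]$, and the density is positive.

Next, take a feasible vector for the old point. Insert the new values on $J\cap Q$, give the agents of each overwritten pair $q$ the value $w_q/2$, and set $x_b=h_b$. The thresholds outside $J$, including $h_b$, have not changed. Each agent of $J$ has value at least $\theta+\rho$, so all constraints involving $J$ hold. These include the constraints between $b$ and $K$. Own edges are tight by definition, and the remaining constraints are unaffected. So the new point is in $\Omega^\bullet$.

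The set $J$ takes at most $4^\Delta$ values. For each value, a bounded number of coordinates is overwritten, and they enter a bounded number of factors of the density, each between $e^{-L}$ and $e^L$. Fix all other coordinates. The section of $\Omega$ with this value of $J$ lies in a unit cube. If it is nonempty, the section of $\Omega^\bullet$ contains a box with sides at least $\rho$. Fubini's theorem completes the proof.
\end{proof}

\begin{lemma}
\label{lem:chain}
There is $\lambda=\lambda(\Delta,L)<1$ such that, for every residual market $\cH$, pair $p$ and $\ell\ge1$,
\[
\sum_{Q\ni p,\ |Q|=\ell}W_\cH(Q)\le C\lambda^\ell Z(\cH).
\]
\end{lemma}
\begin{proof}
First consider chains that start with $p$. Let $W_\ell$ and $W^\bullet_\ell$ be the sums of $W_\cH$ and $W_\cH^\bullet$ over those of length $\ell$. A longer chain consists of such a chain $Q$, an edge $e$ at its last buyer, and a further chain $Q'$. Bounding $f_e$ by $e^L$ and fixing the agents of $Q$, we obtain
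\[
W^\bullet_\cH(QQ')\le e^L\int\phi_Q(x)\,\chi_Q(x)\,W^\bullet_{\cH_x-e}(Q')\,dx .
\]
Here we used that fixing $Q$ can only raise the threshold of the last buyer of $Q'$. Thus a feasible vector that puts her at the old threshold also puts her at the new one. Sum over $Q'$ using Lemma \ref{lem:disjoint}, restore $e$ using Lemma \ref{lem:insert}, and sum over the at most $\Delta$ choices of $e$ and then over $Q$. With \eqref{eq:factor} and Lemma \ref{lem:end}, this gives
\[
\sum_{j>\ell}W^\bullet_j\le CW_\ell\le C'W^\bullet_\ell .
\]
The tail sums $\sum_{j\ge\ell}W_j^\bullet$ therefore shrink by a factor $\lambda_0=C'/(1+C')$ at each step. The first of them is at most $Z(\cH)$. By Lemma \ref{lem:end} again, $W_\ell\le C\lambda_0^\ell Z(\cH)$. Exchanging buyers and sellers gives the same bound for chains that end with $p$.

Any other chain through $p$ consists of a chain $Q$ ending with $p$, an edge $e$ at the buyer of $p$, and a chain $Q'$. Its weight is at most $e^LW_{\cH-e}(\{Q,Q'\})$. Fix $e$ and the two lengths. Summing over $Q'$ by means of \eqref{eq:factor}, and then over $Q$, gives at most $C\lambda_0^\ell Z(\cH-e)$. By Lemma \ref{lem:insert} the total is at most $C\ell\lambda_0^\ell Z(\cH)$, so any $\lambda\in(\lambda_0,1)$ will do.
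\end{proof}

\section{Layers of nearly equal margin: Proof of Proposition \ref{prop:screen}}
\label{sec:layers}

Call two edges of $G$ \emph{close} if they contain agents at distance at most $2$. A pair is close to at most $2\Delta^2$ pairs. The \emph{layer} $[\theta,\theta+\delta)$ is the set of pairs of $M^*$ whose margin lies in this interval. Its \emph{clusters} are its connected components under closeness. Let $\cK(u)$ be the cluster containing the pair of agent $u$, or the empty set if there is none.

\begin{lemma}
\label{lem:cluster}
There are $\eta,\delta_0\in(0,1)$, depending only on $\Delta$ and $L$, such that for all $\theta\in[0,1/2-2\rho]$, all $\delta\in(0,\delta_0]$ and every agent $u$,
\[
\E\big[e^{\eta|\cK(u)|}\,\mathbf 1\{\cK(u)\ne\emptyset\}\big]\le C\delta .
\]
\end{lemma}

\begin{proof}
Condition on $M^*$, on $F=F_\theta$, and on the weights inside $F$. Let $\cH$ be the residual market on $G$ whose pairs are those of $M^*$ outside $F$, with the agents of $F$ fixed at their earnings $y$. Condition (A) of Lemma \ref{lem:anchor} involves only the weights inside $F$, and condition (B) says that $\cH$ has a feasible vector. So the remaining weights have their product law conditioned on an event of probability $Z=Z(\cH)$. We may assume that $u$ lies in a pair $p_0$ of $\cH$.

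\emph{Step 1: decomposing the cluster.} We partition a nonempty cluster $\cK=\cK(u)$ into chains $Q_1,\dots,Q_m$ with the following properties.
\begin{itemize}
\item[(i)] All pairs of $Q_j$ have the same margin $\sigma_j$, and its other own edges have slack $\sigma_j$.
\item[(ii)] The first seller of $Q_j$ has a best alternative $k_j\in\{\out\}\cup F\cup Q_1\cup\dots\cup Q_{j-1}$.
\item[(iii)] The last buyer of $Q_j$ has a best alternative $k'_j\in\{\out\}\cup F\cup Q_1\cup\dots\cup Q_j$.
\end{itemize}
By \eqref{eq:slack}, the best alternatives of agents in $\cK$ lie in $\{\out\}\cup F\cup\cK$. Among the pairs of $\cK$ not yet covered, take one of least margin $\sigma_j$. Follow its anchoring sequence for as long as it stays in uncovered pairs. The last pair reached is the first pair of $Q_j$, and it satisfies (ii). From there, repeatedly move to a best alternative of the current buyer, stopping when that alternative is as in (iii). All pairs visited have margin $\sigma_j$, by \eqref{eq:slack} and minimality.

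\emph{Step 2: the probability of a decomposition.} For a chain $Q$, let $Q^\circ$ be the chain, possibly empty, obtained by removing its first and last pairs. For a family $\cQ$, let $\cQ^\circ$ consist of the nonempty $Q^\circ$. We claim that the conditional probability that Step 1 produces a given unordered family $\cQ$ is at most
\begin{equation}
\frac{W_\cH(\cQ^\circ)}{Z}\prod_{Q\in\cQ}C_0\,\delta\,(|Q|+1)\,e^{L\delta|Q|},
\label{eq:family}
\end{equation}
where $C_0=C_0(\Delta,L)$. There are at most $\Delta^2$ choices of $(k_j,k'_j)$ for each chain. Fix these choices, and fix one ordering of the chains that is compatible with (ii) and (iii). We bound the probability of the resulting event under the product law, and then divide by $Z$.

Hold fixed the weights of all edges that are not own edges of $\cQ$. These include the edges used in (ii) and (iii). We change variables in the own weights. For $Q_j=(s_1,b_1,\dots,s_\ell,b_\ell)$, the $2\ell-1$ new variables are $\sigma_j$ and the earnings $x_{b_1},x_{s_2},\dots,x_{s_\ell}$ of all its agents except the first and the last. Those two earnings are given by
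\[
x_{s_1}=\sigma_j+w_{s_1k_j}-x_{k_j},\qquad
x_{b_\ell}=\sigma_j+w_{b_\ell k'_j}-x_{k'_j},
\]
where $x=y$ on $F$ and $x_\out=0$. The own weights are $x_{s_i}+x_{b_i}$ and $x_{b_i}+x_{s_{i+1}}-\sigma_j$.

This affine map is block triangular, with one block for each chain. Within a block, replace $x_{b_1},\dots,x_{s_\ell}$ by the first $2\ell-2$ own weights, a substitution of determinant one. In these variables $x_{s_i}$ has derivative $i$ with respect to $\sigma_j$, because
\[
x_{s_{i+1}}=x_{s_i}+\sigma_j+w_{b_is_{i+1}}-w_{s_ib_i}.
\]
The last own weight $x_{s_\ell}+x_{b_\ell}$ therefore has derivative $\ell+1-i$ if $k'_j=s_i$, and $\ell+1$ if $k'_j\notin Q_j$. So the map is invertible, and its Jacobian is at most $\prod_j(|Q_j|+1)$.

Let $\cH^\circ$ be $\cH$ with the first and last pairs of all the chains deleted. Define $\tilde x$ on $\cQ^\circ$ by lowering each buyer of $Q_j^\circ$ by $\sigma_j-\theta$ and leaving the sellers unchanged. On our event, $x$ agrees with $\gamma^+$, and every alternative of such a buyer has slack at least $\sigma_j$. These slacks remain at least $\theta$ after the lowering. Hence $\tilde x$ extends in $\cH^\circ$, using $\gamma^+$ for the other free agents.

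On $\cQ^\circ$, the weights induced by $\tilde x$ are the true weights, except that the weight of each pair is lowered by less than $\delta$ and remains nonnegative. The product of the true densities on these edges is thus at most $\phi_{\cQ^\circ}(\tilde x)\prod_je^{L\delta|Q_j|}$. Each chain has at most four further own edges, with densities at most $e^L$. It has at most two further earnings variables, which lie in $[0,1]$. Its variable $\sigma_j$ lies in an interval of length $\delta$. For fixed $(\sigma_j)$ the map $x\mapsto\tilde x$ is a translation. Integrating, and averaging over the other weights, bounds the probability by
\[
W_{\cH^\circ}(\cQ^\circ)\prod_je^{4L}\,\delta\,(|Q_j|+1)\,e^{L\delta|Q_j|}.
\]
By \eqref{eq:factor} and Lemma \ref{lem:insert}, $W_{\cH^\circ}(\cQ^\circ)\le C^{2m}W_\cH(\cQ^\circ)$. This proves \eqref{eq:family}.

\emph{Step 3: summing over decompositions.} Write $Y(\cQ)=W_\cH(\cQ^\circ)$, so that $Y(\emptyset)=Z$. At most $2\Delta+1$ chains of length at most two contain a given pair $p$. If $Q\ni p$ is longer, then $Q^\circ$ contains $p$ or a pair adjacent to $p$, and $Q^\circ$ determines $Q$ up to $\Delta^2$ choices. So \eqref{eq:factor} and Lemma \ref{lem:chain}, applied in each $\cH_x$, give
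\[
\sum_{Q\ni p,\ |Q|=\ell}Y(\cQ\cup\{Q\})\le C\lambda^\ell\,Y(\cQ).
\]
Here and below, $Q$ ranges over chains disjoint from $\cQ$.

Choose $\eta\in(0,1)$ with $\lambda e^{(2\Delta^2+2)\eta}<1$. Put $\omega(Q)=C_0\delta(|Q|+1)e^{(L\delta+\eta)|Q|}$ and $\omega(\cQ)=\prod_{Q\in\cQ}\omega(Q)$. For $\delta\le\eta/L$ we obtain
\begin{equation}
\sum_{Q\ni p}\omega(Q)\,e^{2\Delta^2\eta|Q|}\,Y(\cQ\cup\{Q\})\le C_1\delta\,Y(\cQ),
\label{eq:one}
\end{equation}
with $C_1=C_1(\Delta,L)$. Let $\delta_0=\min(\eta/L,\eta/C_1)$.

For a set $P$ of pairs, let $X(\cQ,P)$ be the sum of $\omega(\cQ')Y(\cQ\cup\cQ')$ over the families $\cQ'$ disjoint from $\cQ$ with the following property: each connected component, under closeness, of the pairs of $\cQ'$ meets $P$. We claim that
\begin{equation}
X(\cQ,P)\le e^{\eta|P|}\,Y(\cQ).
\label{eq:X}
\end{equation}
We use induction on the number of pairs not covered by $\cQ$, and then on $|P|$. If $P$ is empty, only $\cQ'=\emptyset$ contributes. Otherwise take $p\in P$, and let $N(Q)$ be the set of pairs close to a pair of $Q$, so that $|N(Q)|\le2\Delta^2|Q|$. Either $\cQ'$ misses $p$, or it contains exactly one chain $Q\ni p$. Hence
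\begin{align*}
X(\cQ,P)&\le X(\cQ,P\backslash p)+\sum_{Q\ni p}\omega(Q)\,X\big(\cQ\cup\{Q\},\,(P\backslash p)\cup N(Q)\big)\\
&\le e^{\eta(|P|-1)}(1+C_1\delta)\,Y(\cQ),
\end{align*}
by induction and \eqref{eq:one}. Since $C_1\delta\le\eta$, this proves \eqref{eq:X}.

A nonempty cluster $\cK(u)$ is connected and contains $p_0$. By \eqref{eq:family}, \eqref{eq:X} and \eqref{eq:one}, the conditional expectation that we want is at most
\[
\frac1Z\sum_{Q\ni p_0}\omega(Q)\,X(\{Q\},N(Q))\le C_1\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:screen}]
We use a bounded number of layers. They are the layers $[\theta,\theta+\delta_0)$ with $\theta\in[0,1/2-2\rho]$ a multiple of $\delta_0/2$, together with a top layer consisting of the pairs of margin greater than $1/2-2\rho$. Any set of pairs whose margins differ by less than $\delta_0/2$ lies in one of these layers. For each layer, every agent $u$ and every $N\ge0$,
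\begin{equation}
\Pr\big[|\cK(u)|>N\big]\le Ce^{-\eta N}.
\label{eq:tail}
\end{equation}
Below the top layer this follows from Lemma \ref{lem:cluster}. Pairs in the top layer have weight greater than $1-4\rho$. Edges have this property independently, each with probability at most $4\rho e^L$. An edge is close to at most $2\Delta^3$ edges, so at most $(2e\Delta^3)^N$ connected sets of $N$ edges contain a given edge. Since $2e\Delta^3\cdot4\rho e^L=1/e$, we get \eqref{eq:tail} here too.

Consider a walk from $v$ of ascent at most $3$. Margins lie in $[0,1/2]$, so their total variation along the walk is less than $7$. List the matched agents on the walk in order. Consecutive ones are at distance at most $2$, because unmatched agents are never adjacent. Cut the list greedily into maximal stretches in which the margins differ by less than $\delta_0/2$. Each stretch but the last, together with the step that follows it, has variation at least $\delta_0/2$. So there are at most $B=\lceil14/\delta_0\rceil+1$ stretches. Each lies in a single cluster of a single layer.

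Choose $A\ge1$ with $\Delta e^{-\eta A}\le1/e$, and define
\[
R_j=(1+3A)^{j-B}R\qquad\text{for }j=0,\dots,B .
\]
We may assume that $R_0\ge1$ and $g_R\le\delta_0$, since the claim is trivial for bounded $R$. At most $2\Delta^{R_j}$ agents lie within distance $R_j$ of $v$. By \eqref{eq:tail} and a union bound, the following holds except with probability $Ce^{-R_0}$: for every $j<B$, every cluster of every layer that comes within distance $R_j$ of $v$ has at most $AR_j$ pairs.

Assume this, and number the stretches from $0$. Stretch $0$ starts within distance $1\le R_0$ of $v$. If stretch $j$ starts within distance $R_j$, it meets at most $AR_j$ pairs and stays within distance $R_j+3AR_j-2$. The next stretch then starts within distance $R_{j+1}$. So the whole walk stays within distance $R_B=R$, and it meets at most $A\sum_{j<B}R_j\le R$ pairs.

Finally, apply Lemma \ref{lem:cluster} with $\theta=0$ and $\delta=g_R$. The probability that some matched agent within distance $R$ of $v$ has margin less than $g_R$ is at most $C\Delta^Rg_R=C3^{-R}$. Since $R_0$ is a constant multiple of $R$, the proposition follows.
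\end{proof}

\end{document}
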